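\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\op}{\operatorname}
\newcommand{\str}{\op{str}}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Reidemeister Torsion in Floer--Novikov Theory:\\ Symplectic Isotopies and\\ Spheres of Chern Number Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.-J. Lee's invariant $I_F$ is the product of the Reidemeister torsion of a Floer--Novikov complex and a zeta function counting pseudo-holomorphic tori. Lee left open whether it is invariant under general symplectic isotopies. We settle this for strongly semipositive manifolds, allowing nonabelian coefficients. Under any symplectic isotopy, $I_F$ changes by meromorphic continuation in the flux, times a factor supported on classes of holomorphic spheres of Chern number zero. If there are no such spheres, $I_F$ is invariant. The factor cannot be omitted in general: on a non-monotone $S^2\times S^2\times T^2$, it is nontrivial even for a hamiltonian isotopy.
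\end{abstract}

\section{Overview.}

The main theorem of \cite{L2} supplies the gluing and orientation results that complete the invariance proof for the Floer-theoretic torsion $I_F$ of \cite{L1}. That proof is a bifurcation analysis along paths on which the direction of the action class stays fixed. We give a different argument, which lets this class vary freely, and we identify the obstruction to invariance.

\subsection{The Setting.}

Let $(M^{2n},\omega)$ be a closed symplectic manifold which is strongly semipositive:
\begin{equation}\tag{W}
\text{no $A\in\pi_2(M)$ has $\omega(A)>0$ and $2-n\le c_1(A)<0$.}
\end{equation}
Let $T_f\to S^1=\R/\Z$ be the mapping torus of a symplectomorphism $f$, with its closed 2-form $\omega_f$ and vertical Chern class $c_1$. Fix a component $\mathcal C$ of its space of sections, and put $\pi=\pi_1(\mathcal C)$. A loop $g\in\pi$ sweeps out a class $[g]\in H_2(T_f;\Z)/\text{torsion}$. These classes form a lattice $H$.

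A \emph{pair} $d=(J,X)$ consists of a compatible almost complex structure $J_t$ and a symplectic vector field $X_t$ on each fiber of $T_f$. Its \emph{action class} is $Y_X=[\omega_f+\iota_X\omega\wedge dt]\in\op{Hom}(H,\R)$. Changing $X$ amounts to changing $f$ by a symplectic isotopy, and it shifts $Y_X$ by the flux. We consider solutions $s\mapsto u(s,\cdot)\in\mathcal C$ of
\begin{equation}\label{floer}
\p_su+J(\p_tu-X)=0,\qquad E(u):=\int|\p_su|^2<\infty .
\end{equation}
The $s$-independent solutions are \emph{critical points}. The others are \emph{flow lines} if $s\in\R$, and \emph{closed orbits} of period $T$ if $s\in\R/T\Z$. A \emph{sphere} is a nonconstant holomorphic sphere in a fiber. A family of almost complex structures is \emph{regular} if its simple spheres are transversally cut out in the parametrized sense.

Call $d$ \emph{semi-regular} if:
\begin{itemize}\itemsep 0pt
\item the family $\{J_t\}$ is regular;
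\item the critical points are nondegenerate and miss the spheres with $c_1\le1$;
\item the flow lines of index $\le2$ are transversally cut out and miss the spheres with $c_1=0$.
\end{itemize}
Call $d$ \emph{regular} if, in addition, the closed orbits with $c_1\le0$ are transversally cut out (with $T$ varying), miss the spheres with $c_1=0$, and are finite in number in each class, up to translation. These are the conditions under which $I_F$ is defined.

Fix a field $k$ of characteristic zero and a representation $\rho:\pi\to GL_r(k)$. For $Y\in\op{Hom}(H,\R)$, the Novikov ring $\Lambda_Y$ consists of the series $\sum_{A\in H}c_Ae^A$, $c_A\in k$, with finitely many terms below each level of $Y$. For a set $P$ of such classes, let $\Lambda_P=\bigcap_{Y\in P}\Lambda_Y$. Let $\Lambda_P^+\subset\Lambda_P$ consist of the series supported where every $Y\in P$ is positive. The rings $\Lambda_P$ are domains, and $Q(\Lambda_P)$ denotes the field of fractions.

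A semi-regular pair has a $\Z/2$-graded Floer complex $C(d)$ over $\Lambda_{Y_X}$, with coefficients in the local system on $\mathcal C$ with holonomy $\rho(g)e^{[g]}$. Paths from a base point to the critical points give a basis. The torsion $\tau(d)\in Q(\Lambda_{Y_X})$ is well defined up to the \emph{trivial units} $\pm\det\rho(g)\,e^{r[g]}$. It is zero if $C(d)$ is not acyclic over this field. For a regular pair, put
\[
\zeta(d)=\exp\sum_u\frac{\op{sign}(u)}{\op{mult}(u)}\op{tr}\rho(u)\,e^{[u]},\qquad I_F(d)=\tau(d)\zeta(d).
\]
The sum is over the closed orbits with $c_1=0$, up to translation, and the sign is recalled in Section \ref{signs}. The components of Lee's invariant are obtained by letting $\rho$ be a character of the torsion subgroup of her coefficient group.

\subsection{A Brief Summary.}

Pairs with different action classes have invariants in different fields, so we need a way to compare them. Say that $\xi'\in Q(\Lambda_{Y'})$ is the \emph{continuation} of $\xi\in Q(\Lambda_Y)$ if the following holds. The segment $[Y,Y']$ has a subdivision into segments $P_1,\dots,P_m$, and there are elements $\xi_j\in Q(\Lambda_{P_j})$ with $\xi_1=\xi$ and $\xi_m=\xi'$, such that consecutive $\xi_j$ agree in the field attached to their common endpoint.

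A continuation is unique if it exists, as one sees by passing to a common subdivision. It is the identity if $Y=Y'$. For a rational function it is re-expansion in the new ring, which is the notion of invariance used by Lee. See also Remark \ref{quotient}.

Let $d_0=(J_0,X_0)$ and $d_1=(J_1,X_1)$ be regular pairs, with action classes $Y_0$ and $Y_1$. Join $J_0$ to $J_1$ by a path such that the family $\{J_{\lambda,t}\}$ is regular; a generic path will do. It has no spheres with $c_1<0$. Indeed, a simple one would have $c_1\le1-n$ by (W), and would lie in a moduli space of dimension $2n-4+2c_1<0$.

Let $\cS\subset H$ be the monoid generated by the classes of the spheres with $c_1=0$ in this family. Every action class equals $\omega$ on $\cS$. So the series $\exp\sum_{A\in\cS\setminus0}c_Ae^A$, with finitely many terms below each level of $\omega$, form a group $U_\cS$ of units in every $\Lambda_{Y_X}$.

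\begin{thmA}
Let $d_0,d_1$ be any two regular pairs.
\begin{description}\itemsep 0pt
\item[(1) {\sc (Symplectic isotopies)}] $I_F(d_0)$ has a continuation $\tilde I\in Q(\Lambda_{Y_1})$, and up to a trivial unit,
\[
I_F(d_1)=\kappa\,\tilde I\qquad\text{for some }\kappa\in U_\cS .
\]
\item[(2) {\sc (Floer's chain map)}] If $X_1-X_0$ is hamiltonian, the torsion $\delta(\Phi)$ of the usual continuation map $\Phi:C(d_0)\to C(d_1)$ lies in $U_\cS\cdot\zeta(d_1)/\zeta(d_0)$, up to a trivial unit. The complexes need not be acyclic.
\item[(3) {\sc (Exact invariance)}] If the family $\{J_{\lambda,t}\}$ has no sphere with $c_1=0$, then $U_\cS=\{1\}$. This holds if $\omega$ vanishes on all spherical classes with $c_1=0$. It also holds, for the constant path, if $\dim M\le4$ and $J_0=J_1$.
\end{description}
In (1) and (2), the sign and the element $g\in\pi$ in the trivial unit depend on $\rho$ only through $r$.
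\end{thmA}

One would like to have $\kappa=1$ always. This is false.

\begin{thmB}
Let $M=S^2\times S^2\times T^2$, where the factors have areas $\mu>1$, $1$ and $R$. Let $a,b$ be the classes of the two spherical factors. Take $f=\op{id}$, the component of contractible loops, and trivial $\rho$ of rank one. For every $m\in\Z$ and all sufficiently large $R$, there are regular pairs $d,d'$ with hamiltonian vector fields such that $\zeta(d)=\zeta(d')=1$ and, up to trivial units,
\[
I_F(d)=1,\qquad I_F(d')=(1-e^{a-b})^{2m}.
\]
\end{thmB}

This manifold satisfies (W), because $n=3$ and its Chern numbers are even. Neither pair has any closed orbit with $c_1\le 0$.

\subsection{Relation with Earlier Work.}

The finite-dimensional model for $I_F$ is due to Hutchings and Lee \cite{HL,Hu}. Lee \cite{L1,L2} treats hamiltonian isotopies under monotonicity conditions, with abelian coefficients. She treats symplectic isotopies when some $X$ makes the action class vanish on $\ker c_1$, and lists the general case as unknown in \cite[\S1.2.2]{L1}.

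Theorem A needs no such $X$. One need not exist even when $M$ is aspherical. For example, the Kodaira--Thurston manifold contains a symplectic torus swept out by moving a loop along a null-homologous circle, and no flux changes the action of this torus.

Theorem B shows that hamiltonian invariance does not follow from (W) alone. The invariance theorem of \cite{L1,L2} must therefore be read with a hypothesis that excludes this example. In our proof the discrepancy enters only through closed orbits whose period tends to zero. The gluing theorems of \cite{L2} do not concern that degeneration.

Several ideas below come from elsewhere.
\begin{itemize}\itemsep 0pt
\item The energy estimate follows L\^e--Ono and Ono \cite{LO,O}. Its use for convergence on a neighborhood of a flux class parallels Fukaya's argument \cite{Fk}.
\item Abouzaid and Kragh \cite{AK} control the torsion of Floer's chain maps by action filtrations. See \cite{Su,PB} for other simple homotopy results with a single-valued action.
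\item Differentiating a Floer differential by intersecting with a divisor appears in Seidel's work on connections \cite{S2}.
\item In finite dimensions, Sch\"utz \cite{Sc} relates noncommutative zeta functions to torsions through a trace. Our perturbed count of closed orbits is a version of Fuller's index \cite{Fu}.
\end{itemize}

We do not remove (W), which lets us count without virtual techniques. We also give no general formula for $\kappa$.

\subsection{Outline.}

We compare logarithmic derivatives. The derivative of a torsion is a supertrace (Section 2), and the derivative of $\log\zeta$ counts tori with a marked point. The marking breaks the translation symmetry, so multiple covers cause no trouble. The two counts together form the boundary of a compact 1-manifold (Sections 3 and 4). Sections 5 and 6 prove Theorems A and B, and Section 7 checks the signs.

We use the following standard theory \cite{FHS,HS,MS,Sw,FH}: transversality, Gromov--Floer compactness, gluing of transversally cut out cylinders at \emph{nondegenerate} critical points, and coherent orientations. We need no gluing at degenerate critical points and no nonequivariant perturbations.

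\section{Torsions and Their Logarithmic Derivatives.}

Complexes are $\Z/2$-graded, finitely generated, free and based. Torsions are taken up to sign. Let $h$ be a contraction of an acyclic complex $C$. Replacing $h$ by $h\p h$, we may assume $h^2=0$. Then $(\p+h)^2=1$, and
\[
\tau(C)=\det(\p+h:C_{\rm even}\to C_{\rm odd}).
\]
For a homotopy equivalence $\Phi:C_-\to C_+$, put $\delta(\Phi)=\tau(\op{Cone}\Phi)^{-1}$. This is a homotopy invariant, and it is multiplicative under composition and along based filtrations (cf.\ \cite{Mi}). It equals $\tau(C_-)/\tau(C_+)$ if the complexes are acyclic. It equals the superdeterminant $\op{sdet}\Phi$ if their differentials vanish.

Choose $\Psi$ and $K_\pm$ with
\begin{equation}\label{homotopies}
\p_-K_-+K_-\p_-=\Psi\Phi-1,\qquad \p_+K_++K_+\p_+=\Phi\Psi-1 .
\end{equation}

\begin{lemma}\label{algebra}
Work over a field with a derivation $D$, acting entrywise on matrices. Let $\Gamma_\pm$ be even endomorphisms of $C_\pm$, and put $\nabla O=DO+\Gamma_{\rm target}O-O\Gamma_{\rm source}$. Then
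\[
\str(\Psi\nabla\Phi)-\str(K_-\nabla\p_-)+\str(K_+\nabla\p_+)
=\frac{D\delta(\Phi)}{\delta(\Phi)}+\str\Gamma_+-\str\Gamma_- .
\]
\end{lemma}

\begin{proof}
By (\ref{homotopies}), the terms on the left that contain $\Gamma_-$ add up to
\[
-\str(\Psi\Phi\Gamma_-)+\str\big((\p_-K_-+K_-\p_-)\Gamma_-\big)=-\str\Gamma_- .
\]
Likewise those containing $\Gamma_+$ add up to $\str\Gamma_+$. So it suffices to treat $\Gamma_\pm=0$.

Changing the bases by matrices $g_\pm$ has the same effect on the left side as introducing $\Gamma_\pm=-(Dg_\pm)g_\pm^{-1}$. It multiplies $\delta(\Phi)$ by $\op{sdet}g_-/\op{sdet}g_+$. Hence the assertion is independent of the bases.

Choose bases in which each $C_\pm$ is the sum of its homology and of two-term complexes with differential $1$. Then $D\p_\pm=0$, so $D\Phi$ is a chain map. By the Hopf trace formula, the left side is $\str(\Phi_*^{-1}D\Phi_*)$, where $\Phi_*$ is the map on homology. Since $\delta(\Phi)=\op{sdet}\Phi_*$ in these bases, the lemma follows.
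\end{proof}

\section{Nearby Pairs I: Estimates.}

\subsection{Statement of the Comparison Theorem.}

Fix the path $J_\lambda$. Let $d=(J_\lambda,X)$ be semi-regular. In \S\ref{count} we define a number $n_A(d)\in k$ for each $A\notin\cS$ with $c_1(A)=0$. If $d$ is regular, it is the coefficient of $e^A$ in $\log\zeta(d)$. Put
\[
\zeta^\flat(d)=\exp\sum_A n_A(d)e^A .
\]

\begin{proposition}\label{local}
Let $\lambda_*\in[0,1]$. Suppose that $X_*$ has finitely many critical points, possibly degenerate. There are a closed ball $P$ centered at $Y_*=Y_{X_*}$ and an $\epsilon>0$ with the following property. Let $d_\pm=(J_{\lambda_\pm},X_\pm)$ be semi-regular, with $|\lambda_\pm-\lambda_*|<\epsilon$ and $\|X_\pm-X_*\|_{C^2}<\epsilon$. Then $Y_{X_\pm}\in P$, and:
\begin{description}\itemsep 0pt
\item[(a)] The complexes $C(d_\pm)$ are defined over $\Lambda_P$, and so is a continuation map $\Phi$ between them. It is a homotopy equivalence. For suitable paths to the critical points, $\delta(\Phi)\in\pm(1+\Lambda_P^+)$.
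\item[(b)] $\zeta^\flat(d_\pm)\in1+\Lambda_P^+$, and $\delta(\Phi)\in\pm U_\cS\cdot\zeta^\flat(d_+)/\zeta^\flat(d_-)$.
\end{description}
\end{proposition}

\subsection{The Energy Estimate.}

A \emph{datum} is a family $(J_{\lambda(s)},X_s)$, with $s$ in $\R$ or in $\R/T\Z$, such that $\lambda(s)$ lies between $\lambda_-$ and $\lambda_+$ and $\|X_s-X_*\|_{C^2}<\epsilon$. On $\R$ we require it to equal one of $d_\pm$ near each end. The flux of $X_s$ may depend on $s$. Put
\[
\beta_s=\iota_{X_s-X_*}\omega,\qquad v=\int\|\p_s\beta_s\|_{C^0}\,ds .
\]

Let $N=\bigsqcup N_i\subset T_f$ be a union of disjoint tubular neighborhoods of the critical points $x_i$ of $X_*$. Each $N_i$ is a disc bundle over $S^1$. By the radial Poincar\'e lemma and a cutoff, we can write
\[
\omega_f+\iota_{X_*}\omega\wedge dt=\omega_*+d\alpha,
\]
where $\omega_*$ vanishes on $N$ and $\alpha$ vanishes along each $x_i$. In the same way, choose closed forms $\eta_Y$ that vanish on $N$, represent $Y$ on $H$, and depend linearly on $Y$. Define
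\[
w_Y(u)=\int u^*(\omega_*+\eta_{Y-Y_*}).
\]
If $u$ is a torus, then $w_Y(u)=Y([u])$.

\begin{lemma}\label{energy}
If $P$ and $\epsilon$ are small, every solution of (\ref{floer}) for a datum satisfies
\[
|E(u)-w_Y(u)|\le\tfrac12E(u)+c\qquad\text{for all }Y\in P .
\]
Here $c=Cv$ for a torus, and $c=Cv+o(1)$ as $\epsilon\to0$ for a cylinder. The constant $C$ is independent of the datum.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $\|\p_t\gamma-X_*\|_{L^2}$ has a positive lower bound on the sections $\gamma\in\mathcal C$ not contained in $N$. Let $\Sigma$ be the set of $s$ for which $u(s,\cdot)$ is not contained in $N$. For small $\epsilon$, equation (\ref{floer}) then bounds $\|\p_su(s,\cdot)\|_{L^2}$ below on $\Sigma$. Consequently
\begin{equation}\label{length}
\int_{\Sigma\times S^1}|\p_su|\le CE(u).
\end{equation}
Since $|\p_tu|\le C(1+|\p_su|)$, it follows that $|\int u^*\eta_{Y-Y_*}|\le C|Y-Y_*|E(u)$. Choose $P$ so that this is at most $E(u)/4$.

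By (\ref{floer}),
\[
E(u)=\int u^*(\omega_*+d\alpha)+\int\beta_s(\p_su)\,ds\,dt .
\]
Write $\beta_s=\theta_s+dh_s$ on each fiber, where $\theta_s$ vanishes on $N$. To do so, let $h_s$ be a fixed cutoff times the fiberwise primitive of $\beta_s$ that vanishes on the $x_i$. Both $\theta_s$ and $h_s$ are linear in $\beta_s$, and are bounded by $C\|\beta_s\|_{C^0}$.

By (\ref{length}), $\theta_s$ contributes at most $C\epsilon E(u)\le E(u)/4$. Integration by parts shows that $dh_s$ contributes at most $Cv$, plus $C\epsilon$ from the ends of a cylinder. Finally, $d\alpha$ contributes nothing on a torus. On a cylinder it contributes $o(1)$, because the critical points of $X_\pm$ approach the $x_i$ as $\epsilon\to0$.
\end{proof}

Shrink $\epsilon$ so that $Y_{X_\pm}\in P$. Let $\varrho$ be the radius of $P$, and put
\[
\mathcal K=\{A\in H:\ Y(A)\ge\tfrac13Y_*(A)\text{ for all }Y\in P\}.
\]
On $\mathcal K$ we have $Y(A)\ge\varrho|A|/2$ for all $Y\in P$. So every series supported on $\mathcal K\setminus0$ lies in $\Lambda_P^+$. On the other hand, Lemma \ref{energy} gives $Y([u])\ge\frac13Y_*([u])-\frac43Cv$ for a torus $u$. Therefore:
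\begin{equation}\label{cone}
\text{if $A\notin\mathcal K$, there is no torus of class $A$ once $v$ is small enough.}
\end{equation}

\subsection{Proof of Proposition \ref{local} (a).}

Choose generic data $\mathbf p$ from $d_-$ to $d_+$, and $\mathbf q$ from $d_+$ to $d_-$, both constant outside $[-1,1]$. Choose a generic family $\mathbf k_-(R)$, $R\ge0$, which equals $d_-$ for $R$ near $0$. For $R\ge2$, it should consist of $\mathbf p$ centered at $-R$ followed by $\mathbf q$ centered at $R$. Define $\mathbf k_+(R)$ in the same way from $d_+$, $\mathbf q$ and $\mathbf p$. Using linear interpolation, we may assume that $v$ and the $s$-derivatives of all these data are $O(\epsilon)$. We also assume that their moduli spaces of dimension $\le1$ miss the spheres with $c_1=0$, which is a generic condition.

Lemma \ref{energy} bounds the energy in each homotopy class. So the usual counts define $\Phi,\Psi,K_\pm$ satisfying (\ref{homotopies}). The lemma also gives $w_Y\ge E/2-c$, so these matrices and $\p_\pm$ have entries in $\Lambda_P$.

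There is an $\hbar>0$, independent of small $\epsilon$, such that each of these cylinders either lies in $N$ or has energy at least $\hbar$. Otherwise there would be a sequence with $\epsilon\to0$ and $E\to0$, translated so that $u(0,\cdot)$ leaves $N$. It could not bubble, so it would subconverge to a critical point of $X_*$, a contradiction. Take $\epsilon$ so small that $c<\hbar/2$.

Choose a path from the base point to each $x_i$, and continue it inside $N_i$ to the critical points of $d_\pm$ in $N_i$. A cylinder $u$ from $N_i$ to $N_j$ then determines an element $g_u\in\pi$, and
\[
w_Y(u)=Y([g_u])+\nu_Y(j)-\nu_Y(i)
\]
for constants $\nu_Y(i)$. If $u$ lies in $N$, then $i=j$ and $g_u=1$. Otherwise $w_Y(u)>0$ for all $Y\in P$.

Thus each of our matrices is a sum of two parts. The \emph{local part} is an integer matrix tensored with $1_r$, and is block diagonal with respect to the $N_i$. The remainder has only terms with $Y(A)+\nu_Y(j)-\nu_Y(i)>0$ for all $Y\in P$. Matrices of this form are closed under sums and products, and passing to the local part respects both operations.

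The cone of a homotopy equivalence is contractible in any additive category. Hence $\op{Cone}\Phi$ has a contraction $h$ of this form, with $h^2=0$. The local part of $\p+h$ is then invertible over $\Z$. In particular, each $N_i$ carries equally many even and odd generators of the cone. So the constants $\nu_Y$ cancel in each term of $\det(\p+h)$. The terms that use only the local part add up to $\pm1$, and all the others lie in $\Lambda_P^+$. \qed

\subsection{Bounds on the Period.}

A \emph{bubbled solution} is a solution, possibly independent of $s$, with a nonempty finite collection of trees of spheres attached. Its class includes the classes of the spheres.

\begin{lemma}\label{period}
Let $A\notin\cS$ and $c_1(A)=0$. Consider solutions on $\R/T\Z\times S^1$ of class $A$, bubbled or not.
\begin{description}\itemsep 0pt
\item[(i)] For a compact family of pairs $(J_\lambda,X)$, their periods have a positive lower bound.
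\item[(ii)] For a semi-regular pair, their periods have an upper bound.
\end{description}
\end{lemma}

\begin{proof}
The total energy is $Y_X(A)$, which is bounded.

(i) Suppose that $T_\nu\to0$, and let $u_\nu$ be the torus components. We show that $[u_\nu]$ is a sum of classes of spheres for some $\nu$. Then so is $A$. No sphere has negative Chern number, so this gives $A\in\cS$, a contradiction.

Put $z_\nu(\sigma,\theta)=u_\nu(T_\nu\sigma,T_\nu\theta)$, where $\sigma\in\R/\Z$. This map solves
\[
\p_\sigma z_\nu+J(\p_\theta z_\nu-T_\nu X)=0
\]
on a torus of length $1/T_\nu$, and $\int|dz_\nu|^2\le C(E(u_\nu)+T_\nu)$. Translate $z_\nu$ by any sequence $\theta_\nu$. A subsequence then converges on compact sets, with bubbling, to a holomorphic cylinder of finite energy in one fiber. Its singularities are removable, so the limit is a tree of spheres or a constant.

Each nonconstant limit carries a definite amount of energy. After passing to a subsequence, there is therefore a finite maximal collection of mutually diverging sequences $\theta_\nu^j$ with nonconstant limits. By maximality, $|dz_\nu|$ is as small as we like at a sufficiently large fixed distance from all the $\theta_\nu^j$, for large $\nu$.

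Fill the short circles $z_\nu(\cdot,\theta)$ in this region by small discs. The capped pieces near the $\theta^j_\nu$ represent the classes of the limit trees. The rest bounds a family of small discs and is null-homologous. This proves the claim.

(ii) If $T_\nu\to\infty$, a subsequence converges to a closed chain of flow lines and critical points with spheres attached. Let $c\ge0$ be the total Chern number of the spheres. The indices in the chain add up to $-2c$. Every flow line has positive index, so there is none, and $c=0$. Spheres with $c_1=0$ miss the critical points, so there is no sphere either. Thus $A=0\in\cS$, a contradiction.
\end{proof}

\section{Nearby Pairs II: Marked Tori.}

Throughout this section, fix $A\notin\cS$ with $c_1(A)=0$. Choose $\eta\in H^2(T_f;\Z)$ with $\eta(A)\ne0$. Let $Z\subset T_f$ be a generic closed co-oriented submanifold of codimension two dual to $\eta$. It misses the critical points. It is transverse to the countably many rigid cylinders under consideration, and to the closed orbits with $c_1=0$ of the given regular pairs.

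\subsection{The Counts.}\label{count}

Let $B$ be a compact oriented manifold of dimension one or two. Suppose that each $b\in B$ determines a period $T_b$, a datum on $\R/T_b\Z$, and a \emph{mark} $\sigma_b\in\R/T_b\Z$. Define
\[
\mathcal M(B)=\{(b,t,u):\ u\text{ solves (\ref{floer}) for }b,\ \ [u]=A,\ \ u(\sigma_b,t)\in Z\}.
\]
The linearized operator has index $2c_1(A)=0$, so the expected dimension is $\dim B-1$. The energy is bounded by Lemma \ref{energy}.

By Gromov compactness, a divergent sequence in $\mathcal M(B)$ subconverges to a bubbled solution of one of two kinds. Either its torus component $u'$ satisfies the condition involving $Z$, or a sphere is attached on the circle $s=\sigma_b$. Call these the \emph{degenerations} over $B$.

\begin{lemma}\label{bubbles}
Suppose that $\mathcal M$ is transversally cut out over $\p B$, and has no degenerations there. After a small generic perturbation of the data in the interior of $B$, the space $\mathcal M(B)$ is a compact oriented manifold with boundary $\mathcal M(\p B)$.
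\end{lemma}

\begin{proof}
Perturb $X$ by hamiltonian terms depending on $(b,s,t)$. Also perturb $\lambda(s)$ where it is strictly between $\lambda_-$ and $\lambda_+$; at the values $\lambda_\pm$ the structure is already regular. As usual for domain-dependent perturbations, this makes the spaces of tori in all classes transversally cut out. It also makes their evaluation maps transverse to $Z$ and to the evaluation maps of simple spheres. Simple spheres of Chern number $j$ sweep out a set of codimension $4-2j$.

Let $c\ge0$ be the total Chern number of the spheres in a degeneration. The pairs $(b,u')$ form a space of dimension at most $2-2c$.

For the first kind, the condition involving $Z$ lowers this to $1-2c$. Hence $c=0$. Meeting a sphere with $c_1=0$ somewhere on the torus then leaves dimension at most $1+2-4<0$.

For the second kind, a simple sphere of Chern number $j\le c$ meets the circle $u'(\sigma_b,\cdot)$. This leaves dimension at most $(2-2c)+1-(4-2j)<0$.

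So there are no degenerations. Orientations are discussed in Section \ref{signs}.
\end{proof}

When $\dim B=1$, let $\#B$ be the signed count of $\mathcal M(B)$, with each point weighted by $\op{tr}\rho(u)$. This weight is locally constant in families.

Now let $d$ be semi-regular. Let $B$ be an interval of periods, oriented by increasing $T$, with the constant datum $d$ and the mark $0$. Take it large enough to contain in its interior all the periods allowed by Lemma \ref{period}. Fix a small generic hamiltonian perturbation in the interior, and set
\[
n_A(d)=\#B/\eta(A).
\]
We keep $Z$ and the perturbation fixed, so we need not prove independence of these choices. The perturbation is taken small enough for (\ref{cone}) to apply in each of the finitely many neighborhoods in which $d$ is used. Then $n_A(d)=0$ for $A\notin\mathcal K$. This proves the first assertion of Proposition \ref{local} (b).

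If $d$ is regular, there are no degenerations, and we use no perturbation. The distinct translates of a closed orbit $u$ are parametrized by $1/\op{mult}(u)$ of its period. So $u$ contributes $\op{sign}(u)\op{tr}\rho(u)\,\eta(A)/\op{mult}(u)$ to $\#B$; see \S\ref{signA}. Hence $n_A(d)$ is the coefficient of $e^A$ in $\log\zeta(d)$.

\subsection{A Loop of Marked Tori.}

Choose $T_0$ small and $\ell$ large. Consider the following six one-parameter families.
\begin{itemize}\itemsep 0pt
\item $\mathsf a_\pm$: the families that define $n_A(d_\pm)$, with $T$ running from $T_0$ to $6\ell$.
\item $\mathsf b_-$: period $6\ell$, mark $0$, and the datum $\mathbf k_-(R)$ centered at $3\ell$, for $0\le R\le\ell$.
\item $\mathsf c$: period $6\ell$, with $\mathbf p$ centered at $2\ell$ and $\mathbf q$ centered at $4\ell$. The mark runs from $0$ to $3\ell$.
\item $\mathsf b_+$: period $6\ell$, mark $3\ell$, and the datum $\mathbf k_+(R)$ centered at $6\ell$, for $0\le R\le2\ell$.
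\item $\mathsf e$: period $T_0$, and constant data running linearly from $d_-$ to $d_+$.
\end{itemize}
Rotate each circle so that its mark is at $0$. The families then fit together into the loop
\begin{equation}\label{loop}
\mathsf a_-+\mathsf b_-+\mathsf c-\mathsf b_+-\mathsf a_+-\mathsf e .
\end{equation}
By Lemma \ref{period} (i), there are no solutions and no degenerations over $\mathsf e$. This and the definition of $n_A$ are where we use $A\notin\cS$.

If a matrix $O$ counts cylinders, let $O^Z$ count the same cylinders weighted by their intersection numbers with $Z$. Write $(\cdot)_A$ for the coefficient of $e^A$.

\begin{lemma}\label{edges}
For large $\ell$, the spaces $\mathcal M(\mathsf b_\pm)$ and $\mathcal M(\mathsf c)$ are transversally cut out and have no degenerations. Moreover,
\[
\#\mathsf b_\pm=-\str(K_\pm\p_\pm^Z)_A,\qquad\#\mathsf c=\str(\Psi\Phi^Z)_A .
\]
\end{lemma}

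\begin{proof}
Take a sequence of solutions or degenerations with $\ell\to\infty$. The number $v$ stays bounded, and hence so does the energy. A subsequence converges to a closed chain of cylinders with spheres attached. If the spheres have total Chern number $c$, the indices of the cylinders add up to $-2c$.

Flow lines have index $\ge1$. Solutions for $\mathbf p$ and $\mathbf q$ have index $\ge0$, and solutions for $\mathbf k_\pm(R)$ have index $\ge-1$. At most one cylinder in the chain is of the last type, so $-2c\ge-1$ and $c=0$. Every cylinder in the chain is then constant, or lies in a moduli space of dimension $\le1$. All of these miss the spheres with $c_1=0$. So there are no spheres, and in particular no degenerations for large $\ell$.

On $\mathsf b_\pm$, the distance from the mark to the region where the datum varies tends to infinity. Since $Z$ misses the critical points, the mark ends up on a flow line, of index $\ge1$. This forces $R$ to stay bounded. It also forces the chain to consist of exactly two cylinders: a solution of index $-1$ for $\mathbf k_\pm$, and a flow line of index $1$ with a chosen point of intersection with $Z$.

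On $\mathsf c$, the chain consists of solutions of index $0$ for $\mathbf p$ and $\mathbf q$, and contains no flow line. The mark stays far from $\mathbf q$. So it ends up on the solution for $\mathbf p$, at a point of intersection with $Z$.

In both cases there are finitely many such chains of class $A$. They are transversally cut out and are joined at nondegenerate critical points. By the gluing theorem, for large $\ell$ each has exactly one solution nearby, and that solution is transversally cut out. Its weight is the trace of the product of the two holonomy matrices. The signs are computed in \S\ref{signB}.
\end{proof}

\subsection{Proof of Proposition \ref{local} (b).}

Rescale all the circles to length one. The periods and the data then range over a convex set, so the loop (\ref{loop}) bounds a disc $B$. By Lemma \ref{bubbles}, $\#\p B=0$. By Lemma \ref{edges}, this says that
\begin{equation}\label{identity}
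\eta(A)\big(n_A(d_+)-n_A(d_-)\big)=\big(\str(\Psi\Phi^Z)-\str(K_-\p_-^Z)+\str(K_+\p_+^Z)\big)_A .
\end{equation}

Let $D$ be the derivation of $Q(\Lambda_P)$ defined termwise by $De^{A'}=\eta(A')e^{A'}$. Let $\gamma(x)$ be the intersection number with $Z$ of the chosen path to the critical point $x$. A cylinder $u$ from $x$ to $y$ satisfies
\[
u\cdot Z=\eta([g_u])+\gamma(y)-\gamma(x).
\]
Hence $O^Z=\nabla O$ in the notation of Lemma \ref{algebra}, where $\Gamma_\pm$ are diagonal with the integer entries $\gamma(x)$.

Normalize the sign of $\delta(\Phi)$ so that $\delta(\Phi)\in1+\Lambda_P^+$. Since $A\ne0$, Lemma \ref{algebra} shows that the right side of (\ref{identity}) is $\eta(A)(\log\delta(\Phi))_A$. Therefore
\[
(\log\delta(\Phi))_A=n_A(d_+)-n_A(d_-).
\]
This holds for every $A\notin\cS$ with $c_1(A)=0$. If $c_1(A)\ne0$, choose $\eta$ and $Z$ in the same way. The supertraces in (\ref{identity}) count chains of total index zero, so they have no $e^A$ term, and Lemma \ref{algebra} gives $(\log\delta(\Phi))_A=0$.

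Thus $\log\delta(\Phi)-\log\zeta^\flat(d_+)+\log\zeta^\flat(d_-)$ is an element of $\Lambda_P^+$ supported on $\cS$. \qed

\section{Invariance under Symplectic Isotopies.}

\begin{proof}[Proof of Theorem A]
Take the linear path from $X_0$ to $X_1$, and add a generic hamiltonian term that vanishes at both ends. The resulting path $X_\lambda$ has only nondegenerate and birth-death critical points (see \cite[\S6]{L1}). So each $X_\lambda$ has finitely many critical points, and Proposition \ref{local} applies to it. Its action class is $Y_\lambda=(1-\lambda)Y_0+\lambda Y_1$.

By Sard's theorem, $J_\lambda$ is regular for almost all $\lambda$. For such $\lambda$, a small generic hamiltonian perturbation of $X_\lambda$ gives a semi-regular pair. By compactness of $[0,1]$, we obtain numbers $0=\lambda_0<\dots<\lambda_m=1$ and semi-regular pairs
\[
d_0=d^0,\ d^1,\ \dots,\ d^m=d_1
\]
with action classes $Y_{\lambda_j}$, such that Proposition \ref{local} applies to each consecutive two. Choose the continuation data for all the steps first. Then, for each $A$, choose a single $Z$, and one perturbation for each $d^j$.

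Put $I^j=\tau(d^j)\zeta^\flat(d^j)$ and $P_j=[Y_{\lambda_{j-1}},Y_{\lambda_j}]$. By the proposition, $I^{j-1}$ and $I^j$ both lie in $Q(\Lambda_{P_j})$. The two complexes are homotopy equivalent over $\Lambda_{P_j}$, so either both torsions vanish or their ratio is $\delta(\Phi)$. In either case, $I^j$ is $I^{j-1}$ times a trivial unit and an element of $U_\cS$.

These factors are units of $\Lambda_{[Y_0,Y_1]}$. Dividing each $I^j$ by the accumulated factors therefore gives a continuation of $I^0$. Finally, $I_F(d_0)$ and $I_F(d_1)$ differ from $I^0$ and $I^m$ by elements of $U_\cS$. This proves (1).

If $X_1-X_0$ is hamiltonian, all the data can be chosen to differ by hamiltonian fields. The composite of the maps $C(d^{j-1})\to C(d^j)$ is then homotopic to the usual continuation map. So (2) follows by multiplying the identities of Proposition \ref{local} (b).

The trivial units come only from changes of paths and of ordered oriented generators, and from the integer determinants in \S3.3. This gives the assertion about their dependence on $\rho$.

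For (3), a sphere has $\omega>0$, which gives the first criterion. If $n\le2$, the simple spheres with $c_1\le0$ in a regular family $\{J_t\}$ form a space of dimension at most $2n-5<0$, so there are none. The constant path is regular, which gives the second criterion.
\end{proof}

\begin{remark}\label{quotient}
If $Y_0$ and $Y_1$ have no common kernel in $H$, the continuation is given by a single quotient of elements of $\Lambda_{[Y_0,Y_1]}$. To see this, choose the interior $\lambda_j$ so that $Y_{\lambda_j}$ is injective, which excludes only countably many values.

Let $Y$ be such a class, lying between $Y'$ and $Y''$. Suppose that $\xi=a'/b'=a''/b''$, with $a',b'\in\Lambda_{[Y',Y]}$ and $a'',b''\in\Lambda_{[Y,Y'']}$. As $Y$ is injective, $b'/b''=c\,e^A\exp x$ with $c\in k^\times$ and $x\in\Lambda_Y^+$. Split $x=x'+x''$, where $x'$ has the terms on which $Y'\ge Y$. Then $x'\in\Lambda^+_{[Y',Y]}$ and $x''\in\Lambda^+_{[Y,Y'']}$. The element
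\[
b=b'\exp(-x')=c\,e^Ab''\exp x''
\]
lies in both rings, and so does $b\xi$. Now use induction on the number of segments.
\end{remark}

\section{The Spherical Factor.}

We now prove Theorem B. We first find a continuation map with nontrivial determinant on $V=S^2\times S^2$. Then we place the two pairs it connects over different points of $T^2$.

\subsection{Two Pairs on $V$.}

Let $\mathfrak d_0$ consist of the product complex structure and the sum of two small height functions. It has four critical points, all even, so its differential vanishes. Its flow lines are products of the standard ones on $S^2$ and are transversally cut out. Its spheres have $c_1\ge2$.

It has no closed orbit with $c_1\le0$. Indeed, each of the two components of a closed orbit has nonnegative energy, hence nonnegative degree. If $c_1\le0$, both degrees vanish, and so does the energy.

A loop $\phi_t$ of hamiltonian diffeomorphisms transforms $\mathfrak d_0$ into a pair $\mathfrak d_1$ whose solutions are the maps $\phi_t(u(s,t))$. So $\mathfrak d_1$ has all the properties just listed. The correspondence identifies the two Floer complexes, and preserves their bases up to signs and monomials. We use two published results.

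\begin{itemize}\itemsep 0pt
\item Under this identification and the isomorphism with quantum homology, the continuation map $\Phi_V:C(\mathfrak d_0)\to C(\mathfrak d_1)$ is quantum multiplication by the Seidel element $S(\phi)^{\pm1}$, up to a monomial. The exponent depends on conventions, and $S$ is a homomorphism. See \cite{S1} and \cite[\S12.5]{MS}.
\item The quantum homology of $V$ is generated by the classes $x,y$ of the two factors, with relations $x^2=e^b$ and $y^2=e^a$. For $\mu>1$, there is a circle action on $V$, coming from the Hirzebruch surface $\mathbb F_2$, whose Seidel element is $x+y$ times a monomial. See \cite[Theorem 1.10]{MT} and \cite[\S3.1]{AL}.
\end{itemize}

Multiplication by $x+y$ exchanges the spans of $\{1,xy\}$ and $\{x,y\}$. Each of the two blocks has determinant $\pm(e^a-e^b)$. So, taking $\phi$ to be a power of this circle action, we can arrange that
\begin{equation}\label{seidel}
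\det\Phi_V=\pm e^{A}(1-e^{a-b})^{2m'}
\end{equation}
for some $A$, where $m'$ is any prescribed integer.

\subsection{Fibered Data.}

Give $T^2$ the form $R\,dz_1\wedge dz_2$ and the standard complex structure $j$. Let $h$ be a small multiple of $\cos2\pi z_1+2\cos2\pi z_2$. It has a set $O$ of four critical points, with distinct critical values. These are the only contractible 1-periodic orbits of its hamiltonian field $X_h$ for the unit area form.

The action $\mathcal A$ of $h$ is single-valued on contractible loops $w$. Its negative gradient is $G(w)=-j(\p_tw-X_h)$. There is a $c_0>0$ such that
\begin{equation}\label{gradient}
\|G(w)\|_{L^2}\ge c_0\|\op{dist}(w,O)\|_{L^2}.
\end{equation}
This follows from nondegeneracy near $O$, and from the Arzel\`a--Ascoli theorem elsewhere.

On $M=V\times T^2$, consider almost complex structures $J^V_{s,t,z}\oplus j$ and hamiltonians $Rh(z)+F(s,t,q,z)$, where $(q,z)\in V\times T^2$. Call such data \emph{fibered} if:
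\begin{itemize}\itemsep 0pt
\item $J^V$ is independent of $z$ near each point of $O$;
\item along each fiber over $O$, the function $F$ agrees to second order with a function independent of $z$;
\item $|\nabla_zF|\le\frac12c_0R\op{dist}(z,O)$.
\end{itemize}

\begin{lemma}\label{lyapunov}
Let $(u,w)$ be a solution for fibered data. Then $\mathcal A(w(s,\cdot))$ is nonincreasing in $s$. It is constant only if $w$ is a constant map to $O$. In that case $u$ solves the equation on the fiber $V$, and the linearized operator is the direct sum of that of $u$ and an invertible operator.
\end{lemma}

\begin{proof}
The second component of the equation is $\p_sw=G(w)+e$, where
\[
|e|=R^{-1}|\nabla_zF|\le\tfrac12c_0\op{dist}(w,O).
\]
By (\ref{gradient}), $\frac d{ds}\mathcal A(w)\le-\frac12\|G(w)\|_{L^2}^2$. This gives the first two assertions. The splitting follows from the first two conditions on fibered data and the nondegeneracy of $O$.
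\end{proof}

\subsection{Proof of Theorem B.}

Let $d$ be the product of $\mathfrak d_0$ and $(j,h)$. It is fibered and regular, with no closed orbits with $c_1\le0$. Its complex is the sum of four copies of the Floer complex of $h$. For small $h$, the latter is the Morse complex of $T^2$ with coefficients in the group ring of $H_1(T^2)$ \cite{SZ}. This is the Koszul complex on $1-e^{\gamma_1}$ and $1-e^{\gamma_2}$, where $\gamma_1,\gamma_2$ generate $H_1(T^2)$. It is acyclic over the field of fractions, and its torsion is a trivial unit. So $I_F(d)=1$.

Let $p\in O$ be the maximum of $h$. Choose $s$-independent $(J^V,F)$ equal to $\mathfrak d_1$ for $z$ near $p$, and to $\mathfrak d_0$ for $z$ near the rest of $O$. This is possible because the spaces of compatible structures and of hamiltonians are contractible. For large $R$, it defines a fibered pair $d'$.

We perturb $d'$, among fibered pairs, to make it regular. Its spheres lie in the fibers $V\times\{z\}$. They are transversally cut out in $M$ exactly when the family $J^V_{t,z}$ is regular, and we achieve this by perturbing $J^V$ away from $O$.

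By Lemma \ref{lyapunov}, all critical points and all closed orbits lie over $O$. So the critical points are nondegenerate, and there are no closed orbits with $c_1\le0$. The flow lines over $O$ are transversally cut out, and the spheres over $O$ have $c_1\ge2$.

For any other flow line, unique continuation shows that $w^{-1}(O)$ is nowhere dense. The usual transversality arguments \cite{FHS,HS} therefore apply, using small perturbations of $F$ that vanish to infinite order over $O$. They make these flow lines transversally cut out, and make those of index $\le2$ miss the spheres with $c_1=0$. Thus $d'$ is regular and $\zeta(d')=1$.

In the same way, for large $R$ there are generic fibered continuation data from $d$ to $d'$. We take them to define $\Phi_V$ near $p$, and to equal $\mathfrak d_0$ near the rest of $O$. No sphere with $c_1<0$ occurs. Such a sphere in $V$ has $c_1\le-2$, which is a condition of codimension at least six, and there are only the four parameters $(s,t,z_1,z_2)$.

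By Lemma \ref{lyapunov}, the resulting map $\Phi$ and both differentials preserve the filtration by the values of $\mathcal A$ on $O$. On the associated graded complexes, $\Phi$ is $\Phi_V$ over $p$ and the identity over the other three points. Hence $C(d')$ is acyclic over the field of fractions, and
\[
\tau(d)/\tau(d')=\delta(\Phi)=(\det\Phi_V)^{\pm1}.
\]
Taking $m'=\mp m$ in (\ref{seidel}) proves the theorem. \qed

\section{Orientation and Signs.}\label{signs}

\subsection{Conventions.}

Cylinders are oriented coherently \cite{FH}. On a torus, the determinant line of the linearized operator $D_u$ is oriented by deforming $D_u$ to a complex linear operator. The parity $|x|$ of a critical point is normalized so that a complex linear asymptotic operator is even. Closing up a cylinder of index zero from $x$ to $x$ then gives $(-1)^{|x|}$ times the complex orientation \cite[\S7.2.4]{L2}. This is why the counts of tori are supertraces.

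In $\mathcal M(B)$ we order the variables as $(b,t,u)$, and place the normal space of $Z$ before the target of $D_u$. With this convention, $\mathcal M(\p B)$ is the oriented boundary of $\mathcal M(B)$, up to one overall sign.

\subsection{Signs for $\mathsf a_\pm$.}\label{signA}

The sign of a closed orbit $u$ is the sign, relative to the complex orientation, of the isomorphism
\[
(\alpha,\xi)\longmapsto\big(\langle\xi,\p_su\rangle_{L^2},\ D_u\xi-\alpha\,\p_su\big),\qquad\alpha\in\R .
\]
This is the convention of \cite{Hu,L1}: for a flow in finite dimensions it gives the Lefschetz sign of the return map.

Write the equation on a circle of fixed length. Its derivative with respect to $T$ is then $-\p_su/T$. The kernel of $(\alpha,\xi)\mapsto D_u\xi-\alpha\,\p_su/T$ is spanned by $(0,\p_su)$. Moving along this kernel, and in $t$, moves the marked point by $\p_su$ and $\p_tu$. The variable $t$ and the second normal coordinate both occupy the second position in our ordering, so no further sign arises. Hence a point of $\mathcal M(\mathsf a_\pm)$ has the sign $\op{sign}(u)$ times the local intersection sign of $u$ with $Z$, as used in \S\ref{count}.

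\subsection{Signs for $\mathsf c$ and $\mathsf b_\pm$.}\label{signB}

On $\mathsf c$, the two cylinders have index zero, and their signs multiply. The parameters $(\sigma,t)$ contribute the local intersection sign with $Z$. Closing up at $x$ contributes $(-1)^{|x|}$. The total is $\str(\Psi\Phi^Z)$.

On $\mathsf b_\pm$, omit the subscripts. Consider a solution $u_1$ counted by $K$, from $y$ to $x$, followed by a flow line $u_2$ from $x$ to $y$. Let $\varepsilon$ be the product of their signs.

First glue at $x$. This gives an end of the one-dimensional moduli space that proves (\ref{homotopies}), oriented with $R$ first. The boundary points of that space at $R=\infty$ and $R=0$ count $\Psi\Phi$ (or $\Phi\Psi$) and $-1$. The broken ends therefore count $-(\p K+K\p)$, and the end in question has boundary sign $-\varepsilon$.

Moving outward along this end slides $u_2$ towards $s=+\infty$. A fixed distant circle $s=\sigma$ thus sweeps across $u_2$ in the direction of decreasing $s$. So the marked solutions on this end count
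\[
(-\varepsilon)(-u_2\cdot Z)=\varepsilon\,(u_2\cdot Z).
\]
Closing up at $y$ contributes $(-1)^{|y|}$. The total is $\str(\p^ZK)$, which equals $-\str(K\p^Z)$ because both operators are odd. This completes the proof of Lemma \ref{edges}.

\end{document}
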